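\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Nn}{\mathrm{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ind}{\mathbf{1}}
\let\eps=\varepsilon
\let\sm=\smallsetminus
\let\rho=\varrho
\let\theta=\vartheta

\begin{document}

\title{A short route to Andr\'asfai's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\ex(n,s)$ for the largest size of a triangle-free graph of order $n$ with
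independence number at most $s$. \L uczak, Polcyn, and Reiher showed that
$\ex(n,s)=6n^2-32ns+44s^2$ for $s/n\in[4/11,3/8]$. We give a short proof of this
formula whose only external ingredient is the minimax theorem. The same argument
covers $s/n\in[3/8,1/2]$. Combined with the Brandt--Thomass\'e theorem, it yields
the formula predicted by Andr\'asfai's conjecture for all $s/n\in(1/3,1/2]$.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey--Tur\'an theory asks how dense a graph can be if it contains neither a given
clique nor a large independent set. The subject goes back to S\'os, and its history
is told in the survey~\cite{SS}. This article concerns triangles, and hence the
function
\[
	\ex(n,s)=\max\bigl\{|E(G)|\colon |V(G)|=n,\ K_3\not\subseteq G,
	\text{ and } \alpha(G)\le s\bigr\}\,.
\]

For $s\ge n/2$ its value is given by Mantel's theorem. No degree in a triangle-free
graph exceeds the independence number, so $\ex(n,s)\le ns/2$, and constructions of
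Brandt~\cite{B} make this asymptotically sharp for $s\le n/3$.
Andr\'asfai~\cite{A} predicted that between these two ranges the maximum is
attained by blow-ups of the following graphs. The \emph{Andr\'asfai graph}
$\Gamma_k$ has the vertex set $\ZZ/(3k-1)\ZZ$, and the neighbours of $i$ are
$i+k,\dots,i+2k-1$. It is triangle-free, since $\{k,\dots,2k-1\}$ is sum-free
modulo $3k-1$. A \emph{blow-up} of a graph arises by turning its vertices into
independent classes and its edges into complete bipartite graphs. It is
\emph{proper} if no class is empty.

To state the prediction we fix $k\ge2$ and put
\begin{equation}\label{eq:tdb}
	t=(k-1)n-(3k-4)s\,,\qquad \delta=(3k-1)s-kn\,,\qquad b=3s-n\,.
\end{equation}
These numbers satisfy
\begin{equation}\label{eq:id}
	b=t+\delta\,,\qquad s=kb-\delta\,,\qquad n=(3k-1)t+(3k-4)\delta\,.
\end{equation}
We also set
\[
	g_k(n,s)=\tfrac12(ns-t\delta)\,,\qquad
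	\lambda=\frac{k}{3k-1}\,,\qquad \rho=\frac{k-1}{3k-4}\,.
\]
Thus $\lambda\le s/n\le\rho$ means that $t,\delta\ge0$. The lower bound comes from
the construction in~\cite[Fact~1.5]{LPR1}, which we verify for completeness.

\begin{fact}\label{f:lower}
	If $\lambda\le s/n\le\rho$, then $\ex(n,s)\ge g_k(n,s)$.
\end{fact}

\begin{proof}
	Blow up the vertices $1$, $k$, $2k$ of $\Gamma_k$ to size $t$ and all others to
	size~$b$. This gives $3t+(3k-4)b=n$ vertices. Every interval of $k$ consecutive
	residues contains exactly one of $1$, $k$, $2k$, except for
	$\Nn(2k)=\{1,\dots,k\}$, which contains two. So the $t$ vertices replacing $2k$
	have degree $s-\delta$, all others have degree $s$, and there are $g_k(n,s)$
	edges. An independent set of $\Gamma_k$ containing $0$ lies in
	$\{1-k,\dots,k-1\}$, and its extreme elements differ by less than $k$. By
	symmetry every independent set of $\Gamma_k$ lies in an interval of $k$ residues,
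	so the blow-up has independence number at most $s$.
\end{proof}

In the form given to it by \L uczak, Polcyn, and Reiher~\cite{LPR1},
Andr\'asfai's conjecture says that this construction is optimal.

\begin{conj}\label{conj}
	If $k\ge2$ and $\lambda\le s/n\le\rho$, then $\ex(n,s)=g_k(n,s)$.
\end{conj}

The case $k=2$ is due to Andr\'asfai~\cite{A}. \L uczak, Polcyn, and Reiher settled
$k=3$ in~\cite{LPR1} and $k=4$ in~\cite{LPR3}, and in~\cite{LPR2} they treated every
$k$ when $s/n$ is close to~$\lambda$. Our main purpose is to give a short proof of
the theorem of~\cite{LPR3}. The two earlier cases come with it.

\begin{thm}\label{th:main}
	Conjecture~\ref{conj} holds for $k\in\{2,3,4\}$. In particular,
	\[
		\ex(n,s)=6n^2-32ns+44s^2\qquad\text{whenever } 4n/11\le s\le 3n/8\,.
	\]
\end{thm}

The assumption $k\le 4$ enters only at the very end, through an elementary remark on
graphs of maximum degree three. If that remark is replaced by the structure theorem
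of Brandt and Thomass\'e~\cite{BT}, the restriction disappears.

\begin{thm}\label{th:all}
	Conjecture~\ref{conj} holds for every $k\ge2$.
\end{thm}

A proof of Theorem~\ref{th:all} was announced in~\cite{LPR4}, where a strengthening
of the Brandt--Thomass\'e theorem is prepared for application to an auxiliary graph.
A note added in proof to~\cite{LPR3} also reports further progress. We have not seen
those arguments and claim no priority for the statement.

Three ideas are taken from~\cite{LPR1,LPR3}. The first is the \emph{fortress}, the
graph on the maximum independent sets in which disjoint sets are adjacent. The
second is to find edges of the fortress by attaching new vertices to independent
sets. The third is to associate sets of size $3s-n$ with the vertices of the
fortress. In~\cite{LPR3} these sets are produced by matchings and repeated
symmetrisation, within an induction on $11s-4n$. Fortresses that contain
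$\Gamma_3$, contain a pentagon, or are bipartite are then excluded one after the
other. We need neither the symmetrisations nor that induction nor these cases. A single optimisation
of vertex weights puts a probability measure on the fortress
(Section~\ref{sec:weights}). A lemma of Hajnal~\cite{H} supplies the sets of size
about $3s-n$ and shows that the fortress is nearly regular, even after it has been
made maximal triangle-free (Section~\ref{sec:fortress}). No such graph can have its
degrees between $\lambda$ and $\rho$ (Section~\ref{sec:end}).

All graphs are finite, and $\Nn(v)$ is the neighbourhood of a vertex $v$. Two
vertices are \emph{twins} if their neighbourhoods coincide. A triangle-free graph is
\emph{maximal} if any two distinct non-adjacent vertices have a common neighbour.

\section{Weights}\label{sec:weights}

As in the proof of Tur\'an's theorem by Motzkin and Straus~\cite{MS}, we give the
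vertices real weights, so that we can differentiate.

\begin{dfn}
	A \emph{weighting} of a graph $G$ is a function $w\colon V(G)\to[0,1]$ whose
	values sum to $1$. We write
	\[
		w(S)=\sum_{v\in S}w(v)\,,\qquad d_w(v)=w(\Nn(v))\,,\qquad
		e(w)=\sum_{uv\in E(G)}w(u)w(v)\,.
	\]
	The largest weight of an independent set is denoted by $\alpha(w)$, and the
	independent sets of this weight are called \emph{maximum}.
\end{dfn}

If $G$ is triangle-free, then $d_w(v)\le\alpha(w)$ for all $v$, and therefore
$e(w)\le\alpha(w)/2$.

Fix $k\ge2$ and let $g(x)=g_k(1,x)$. From now on $t$, $\delta$, and $b$ stand for the
numbers~\eqref{eq:tdb} with $(n,s)=(1,x)$. For $k=4$, for example, $t=3-8x$,
$\delta=11x-4$, and $b=3x-1$. By~\eqref{eq:id} we have $g'(x)=(3k-4)\delta$. So $g$
has its minimum $\lambda/2$ at $x=\lambda$ and increases afterwards. We call $k$
\emph{bad} if some weighting $w$ of some triangle-free graph satisfies
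$e(w)>g(\alpha(w))$.

\begin{fact}\label{f:bad}
	If $k$ is not bad, then Conjecture~\ref{conj} holds for $k$.
\end{fact}

\begin{proof}
	Let $w$ be the uniform weighting of a triangle-free graph $G$ with $n$ vertices
	and $\alpha(G)\le s$. If $\alpha(w)\ge\lambda$, then
	$e(w)\le g(\alpha(w))\le g(s/n)$. Otherwise $e(w)<\lambda/2\le g(s/n)$. In both
	cases $|E(G)|\le g_k(n,s)$, and Fact~\ref{f:lower} provides equality.
\end{proof}

For bad $k$ we would like to examine a weighted graph maximising
$e(w)-g(\alpha(w))$. Since the number of vertices is unbounded, it is not clear that
one exists. So we start from a nearly optimal graph and charge a small price for new
vertices, a device in the spirit of Ekeland's variational principle~\cite{E}. The
set $Z$ below consists of these new vertices. On a first reading one may pretend
that $Z=\varnothing$ and $\gamma=0$.

We use von Neumann's minimax theorem~\cite{vN} in the following form. Let $M$ be a
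real matrix and $\theta$ a real number. If every convex combination of the columns
of $M$ has an entry that is at least $\theta$, then some convex combination of the
rows has all its entries at least $\theta$.

\begin{lemma}\label{l:measure}
	If $k$ is bad, then there are a triangle-free graph $G$, a weighting $w$ of $G$, a
	set $Z\subseteq V(G)$, a number $\theta$, and a probability measure $\mu$ on the
	family $\cM$ of maximum independent sets such that, with
	\[
		x=\alpha(w)\,,\qquad \gamma=\frac{\delta}{3k}\,,\qquad
		p(v)=\mu(\{A\in\cM\colon v\in A\})\,,
	\]
	we have
	\begin{enumerate}[label=\upshape(\roman*)]
		\item\label{it:1} $\lambda<x\le\theta<\rho$;
		\item\label{it:2} $0\le x-d_w(v)\le\theta-p(v)$ whenever $w(v)>0$;
		\item\label{it:3} $w(Z)<\gamma$, and
			$\mu(\{X\in\cM\colon X\cap A\subseteq Z\})\ge\theta-\gamma$ for every
			$A\in\cM$.
	\end{enumerate}
\end{lemma}

\begin{proof}
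	Let $\eps$ be the supremum of $e(w)-g(\alpha(w))$ over all weighted triangle-free
	graphs. Then $0<\eps<1$, and we put $\eta=\eps^2/(3k)$.

	\smallskip\noindent\textbf{Stage A: The graph.}
	Choose a triangle-free graph $G_0$ with a weighting for which the above difference
	exceeds $\eps-\eta^2$. For every independent set $S$ of $G_0$ add a new vertex with
	neighbourhood $S$. Let $Z$ be the set of new vertices and $G$ the resulting graph,
	which is triangle-free. By compactness there is a weighting $w$ of $G$ maximising
	\[
		\Psi(w)=e(w)-g(\alpha(w))-\eta w(Z)\,.
	\]
	Since $\eps-\eta^2<\Psi(w)\le\eps-\eta w(Z)$, we have $w(Z)<\eta$ and
	$2\Psi(w)>\eps$. Set $x=\alpha(w)$,
	\[
		f(v)=x-d_w(v)+\eta\Ind_Z(v)\ge0\,,\qquad\text{and}\qquad D=\sum_v w(v)f(v)\,.
	\]
	From $D=x-2e(w)+\eta w(Z)$ and $2g(x)=x-t\delta$ we obtain
	\[
		0\le D\le t\delta-2\Psi(w)<t\delta-\eps\,.
	\]
	Together with $(3k-1)t+(3k-4)\delta=1$ this shows that $0<t<1$, that
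	$\delta>\eps$, and that $c=g'(x)=(3k-4)\delta$ satisfies $2\delta\le c<1$. In
	particular, $x>\lambda$ and $\eta<\delta\gamma<\gamma$. The number $\theta=x+D/c$
	fulfils $x\le\theta<x+t/(3k-4)=\rho$, which proves~\ref{it:1}.

	\smallskip\noindent\textbf{Stage B: The measure.}
	Let $z$ be any weighting of $G$ and put $w_\tau=(1-\tau)w+\tau z$. For
	sufficiently small $\tau\ge0$ we have
	$\alpha(w_\tau)=(1-\tau)x+\tau\max_{A\in\cM}z(A)$. Hence the right derivative of
	$\Psi(w_\tau)$ at $\tau=0$ equals
	\[
		D-\sum_v z(v)f(v)-c\Bigl(\max_{A\in\cM}z(A)-x\Bigr)\,.
	\]
	By our choice of $w$ it is not positive, which means
	\[
		\max_{A\in\cM}\,\sum_v z(v)\bigl(\Ind_A(v)+f(v)/c\bigr)\ge\theta\,.
	\]
	The minimax theorem now yields a probability measure $\mu$ on $\cM$ such that
	\begin{equation}\label{eq:dual}
		p(v)+f(v)/c\ge\theta\qquad\text{for every } v\in V(G)\,.
	\end{equation}
	All members of $\cM$ have weight $x$, so
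	\begin{equation}\label{eq:mean}
		\sum_v w(v)p(v)=x\,.
	\end{equation}
	Thus the $w$-average of the left side of~\eqref{eq:dual} is $x+D/c=\theta$,
	and~\eqref{eq:dual} holds with equality whenever $w(v)>0$. As
	$f(v)/c\ge f(v)\ge x-d_w(v)$, this gives~\ref{it:2}.

	Finally, given $A\in\cM$, let $u$ be the new vertex with neighbourhood $A\sm Z$.
	Then $f(u)=w(A\cap Z)+\eta<2\delta\gamma\le c\gamma$, so~\eqref{eq:dual} implies
	$p(u)\ge\theta-\gamma$. Every independent set containing $u$ meets $A$ only
	within $Z$. Together with $w(Z)<\eta<\gamma$ this proves~\ref{it:3}.
\end{proof}

\section{Completing the fortress}\label{sec:fortress}

Our substitute for symmetrisation is the weighted form of Hajnal's lemma on
intersections and unions of maximum cliques~\cite{H}. We include the usual proof.

\begin{lemma}\label{l:hajnal}
	Let $\cA$ be a nonempty family of maximum independent sets in a graph with a
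	weighting $w$. If all members of $\cA$ are disjoint from a set $S$, then
	\[
		w\Bigl(\bigcap\cA\Bigr)\ge 2\alpha(w)-1+w(S)\,.
	\]
\end{lemma}

\begin{proof}
	It suffices to show that $K=\bigcap\cA$ and $U=\bigcup\cA$ satisfy
	$w(K)+w(U)\ge2\alpha(w)$. This is clear for $|\cA|=1$. Suppose that a further
	maximum independent set $A$ is added to $\cA$. There are no edges between $K$
	and $U$, so $(K\sm A)\cup(A\cap U)$ is independent and weighs at most $w(A)$.
	Hence $w(K\sm A)\le w(A\sm U)$. In other words, the intersection loses no more
	weight than the union gains.
\end{proof}

We can now reduce the problem to one about graphs of bounded degree.

\begin{lemma}\label{l:H}
	If $k$ is bad, then there is a twin-free maximal triangle-free graph~$H$ of maximum
	degree at most $k-1$ that has a weighting $h$ with $\lambda<d_h(v)<\rho$ for all
	$v\in V(H)$.
\end{lemma}

\begin{proof}
	Take the objects provided by Lemma~\ref{l:measure}. By~\ref{it:1} both $t$ and
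	$\delta$ are positive. Put $\sigma=\theta-\gamma$. Since
	$x-\lambda=\delta/(3k-1)>\gamma$, we have $\sigma>\lambda>1/3$.

	Let $\cF_0$ be the graph on the support of $\mu$ in which $A$ and $B$ are adjacent
	if $A\cap B\subseteq Z$. This is our version of the fortress. It has no loops,
	because $w(Z)<x$. It has no triangles either, because a triangle would force
	$3x\le1+2w(Z)$, whereas $3x-1=b>2\gamma$. By~\ref{it:3} all neighbourhoods in
	$\cF_0$ have measure at least $\sigma$.

	Add edges to $\cF_0$ until it becomes a maximal triangle-free graph $\cF$. Adjacent
	sets are still nearly disjoint, in the following sense. Let
	\[
		L_0=\{v\in V(G)\colon p(v)\le1-2\sigma\}\qquad\text{and}\qquad L=L_0\cup Z\,.
	\]

	\begin{claim}\label{cl:L}
		We have $w(L)<b$, and $A\cap B\subseteq L$ for every edge $AB$ of $\cF$.
	\end{claim}

	\begin{proof}
		By~\ref{it:2} and~\eqref{eq:mean} the numbers $w(v)(\theta-p(v))$ are
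		nonnegative and sum to $\theta-x$. Therefore
		$w(L_0)(3\theta-1-2\gamma)\le\theta-x$. The quotient $(\theta-x)/(3\theta-1)$
		increases with $\theta$, since $x>1/3$, and it equals $t$ for $\theta=\rho$.
		Moreover, $3\theta-1-2\gamma\ge b-2\gamma>t$. Consequently,
		\[
			w(L_0)\le\frac{t(3\theta-1)}{3\theta-1-2\gamma}\le t+2\gamma\,,
		\]
		and $w(L)<t+3\gamma<t+\delta=b$.

		Now let $AB\in E(\cF)$ and $v\in(A\cap B)\sm Z$. The neighbourhoods of $A$ and
		$B$ in $\cF_0$ are disjoint, because $\cF$ is triangle-free, and none of their
		members contains~$v$. Thus $p(v)\le1-2\sigma$.
	\end{proof}

	For each vertex $A$ of $\cF$ let $K_A\subseteq V(G)$ be the intersection of all
	sets in $\Nn_\cF(A)$.

	\begin{claim}\label{cl:K}
		We have $\sigma\le\mu(\Nn_\cF(A))\le\theta$ and $w(K_A\sm L)>b-2\gamma$.
	\end{claim}

	\begin{proof}
		All sets in $\Nn_\cF(A)$ avoid $A\sm L$. So Lemma~\ref{l:hajnal} gives
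		$w(K_A)\ge b-w(L)>0$, and we can pick $v\in K_A$ with $w(v)>0$. By~\ref{it:2},
		\[
			\sigma\le\mu(\Nn_\cF(A))\le p(v)\le\theta
			\qquad\text{and hence}\qquad d_w(v)\ge x-\gamma\,.
		\]
		The sets in $\Nn_\cF(A)$ contain $v$, so they also avoid $\Nn_G(v)$. A second
		application of Lemma~\ref{l:hajnal} improves our estimate to
		$w(K_A)\ge b-\gamma$. Every $u\in K_A$ satisfies $p(u)\ge\sigma>1-2\sigma$, so
		$K_A\cap L\subseteq Z$. It remains to recall that $w(Z)<\gamma$.
	\end{proof}

	If $A$ and $B$ are not twins in $\cF$, then $K_A\sm L$ and $K_B\sm L$ are disjoint.
	To see this, suppose that $X$ is adjacent to $A$ but not to $B$. Since $\cF$ is
	maximal and has no isolated vertices, $X$ and $B$ have a common neighbour $Y$, even
	if $X=B$. Now Claim~\ref{cl:L} yields $K_A\cap K_B\subseteq X\cap Y\subseteq L$.

	It follows that no vertex $X$ of $\cF$ has $k$ neighbours $A_1,\dots,A_k$ no two
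	of which are twins. Otherwise the disjoint sets $K_{A_i}\sm L$ would all lie in
	$X$, leading to
	\[
		x=w(X)>k(b-2\gamma)>kb-\delta=x\,.
	\]

	Form $H$ by keeping one vertex from each class of twins in $\cF$, and let $h$
	assign to this vertex the measure of its class. Then $H$ is twin-free and maximal
	triangle-free, and its maximum degree is at most $k-1$. By Claim~\ref{cl:K} all
	values of $d_h$ belong to $[\sigma,\theta]\subseteq(\lambda,\rho)$.
\end{proof}

\section{Maximal triangle-free graphs}\label{sec:end}

It remains to rule out the graph $H$. If $h$ and $q$ are two weightings of $H$, then
$\sum_v q(v)d_h(v)=\sum_v h(v)d_q(v)$. In particular,
\begin{equation}\label{eq:const}
	\text{if $d_q$ is constant, then its value lies between $\min d_h$ and $\max d_h$.}
\end{equation}
For $k\le4$ the uniform weighting can serve as $q$.

\begin{fact}\label{f:cubic}
	A twin-free maximal triangle-free graph $H$ of maximum degree at most three is
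	regular.
\end{fact}

\begin{proof}
	If $H$ is not cubic, then some vertex $v$ has degree at most two. By maximality,
	every vertex outside $\Nn(v)\cup\{v\}$ has a neighbour in $\Nn(v)$. So if $v$ has
	degree at most one, then $H$ is a twin-free star, that is, $K_1$ or $K_2$. If
	$\Nn(v)=\{y,z\}$, then
	\[
		\Nn(y)\cap\Nn(z)\,,\quad \{y\}\,,\quad \Nn(y)\sm\Nn(z)\,,\quad
		\Nn(z)\sm\Nn(y)\,,\quad \{z\}
	\]
	partition $V(H)$, and all edges join cyclically consecutive classes. Being
	maximal, $H$ is the blow-up of $C_5$ with these classes. Being twin-free, it is an
	induced subgraph of~$C_5$ containing the path $yvz$. As the path on three vertices
	has twins and the path on four vertices is not maximal, $H=C_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
	By Fact~\ref{f:bad} it suffices to show that no $k\in\{2,3,4\}$ is bad. Otherwise
	the graph $H$ from Lemma~\ref{l:H} is regular by Fact~\ref{f:cubic}, say of degree
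	$r\le k-1$ and order $m$. Applying~\eqref{eq:const} to the uniform weighting we get
	$\lambda<r/m<\rho$, that is,
	\[
		3-\frac1{k-1}<\frac mr<3-\frac1k\,.
	\]
	But then the integer $3r-m$ satisfies $0<3r-m<r/(k-1)\le1$, which is impossible.
\end{proof}

For larger $k$ we quote the following result of Brandt and Thomass\'e~\cite{BT}. Its
first part also follows from~\cite[Theorem~1.2]{LPR4}. The Vega graphs and their
regular blow-ups are described in~\cite[Section~4]{LPR2}; we need nothing about them
beyond what is stated here.

\begin{thm}\label{th:BT}
	Every maximal triangle-free graph with $N$ vertices and minimum degree greater
	than $N/3$ is a proper blow-up of an Andr\'asfai graph or a Vega graph. Each
	Andr\'asfai or Vega graph has, for some integer $j\ge1$, a $j$-regular proper
	blow-up on $3j-1$ vertices.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:all}]
	Suppose that $k$ is bad and take $H$ and $h$ from Lemma~\ref{l:H}. Approximating
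	$h$ by positive rational weights we find a proper blow-up $H'$ of $H$ whose minimum
	degree exceeds $|V(H')|/3$. Since $H$ has no isolated vertices, $H'$ is again
	maximal triangle-free. By Theorem~\ref{th:BT} it is a proper blow-up of a graph
	that has a weighting with constant degree $j/(3j-1)$ for some $j\geq 1$. Spreading
	these weights over the classes gives such a weighting of $H'$, and summing over the
	classes that come from $H$ gives one of $H$. Now~\eqref{eq:const} implies
	$\lambda<j/(3j-1)<\rho$, which means $k-1<j<k$. So $k$ is not bad, and
	Fact~\ref{f:bad} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} B.~Andr\'asfai, \emph{\"Uber ein Extremalproblem der Graphentheorie},
Acta Math. Acad. Sci. Hungar. \textbf{13} (1962), 443--455.

\bibitem{B} S.~Brandt, \emph{Triangle-free graphs whose independence number equals
the degree}, Discrete Math. \textbf{310} (2010), 662--669.

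\bibitem{BT} S.~Brandt and S.~Thomass\'e, \emph{Dense triangle-free graphs are
four-colorable: a solution to the Erd\H{o}s--Simonovits problem}, manuscript.

\bibitem{E} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl.
\textbf{47} (1974), 324--353.

\bibitem{H} A.~Hajnal, \emph{A theorem on $k$-saturated graphs}, Canad. J. Math.
\textbf{17} (1965), 720--724.

\bibitem{LPR1} T.~\L uczak, J.~Polcyn, and Chr.~Reiher, \emph{On the Ramsey--Tur\'an
density of triangles}, Combinatorica \textbf{42} (2022); arXiv:2001.11474.

\bibitem{LPR2} T.~\L uczak, J.~Polcyn, and Chr.~Reiher, \emph{Andr\'asfai and Vega
graphs in Ramsey--Tur\'an theory}, J. Graph Theory \textbf{98} (2021);
arXiv:2002.01498.

\bibitem{LPR3} T.~\L uczak, J.~Polcyn, and Chr.~Reiher, \emph{The next case of
Andr\'asfai's conjecture}, arXiv:2308.06070.

\bibitem{LPR4} T.~\L uczak, J.~Polcyn, and Chr.~Reiher, \emph{Strong
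Brandt--Thomass\'e theorems}, arXiv:2406.10745.

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, \emph{Maxima for graphs and a new proof
of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965), 533--540.

\bibitem{vN} J.~von Neumann, \emph{Zur Theorie der Gesellschaftsspiele}, Math. Ann.
\textbf{100} (1928), 295--320.

\bibitem{SS} M.~Simonovits and V.~T.~S\'os, \emph{Ramsey--Tur\'an theory}, Discrete
Math. \textbf{229} (2001), 293--340.

\end{thebibliography}

\end{document}
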